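\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}

\title{Double roots, smoothness and anti-concentration of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kac polynomial of a complex random variable $\xi$ has $n+1$ independent copies of $\xi$ as its coefficients. Peled, Sen and Zeitouni, and then Feldheim and Sen, proved that a double root outside $\{-1,0,1\}$ has probability $o(n^{-2})$ when $\xi$ is a bounded integer whose atoms are small enough. It was left open whether these hypotheses are needed. We remove all of them: for every non-constant $\xi$ the probability is $O(n^{-4})$, and the exponent is best possible. We deduce the probability of a non-zero double root up to an error $o(n^{-2})$, again for every $\xi$. We also show that a hypersurface of degree $n$ in $d$-dimensional projective space with such coefficients is smooth away from the coordinate points with probability $1-O(n^{-(d+3)/2})$, which is also sharp. The proofs apply the multi-scale anti-concentration argument of Bhattacharya, Crane and Johnston to the critical values of a random polynomial.
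\end{abstract}

\section{Introduction}

In this paper $\xi$ is a complex random variable that is not almost surely constant, and $\xi_0,\xi_1,\dots$ are independent copies of it. Implied constants may depend on the distribution of $\xi$. The associated \emph{Kac polynomial} is
\[P_n(z)=\sum_{j=0}^n \xi_jz^j.\]
A \emph{double root} of a polynomial is a point at which it vanishes together with its derivative. If $\xi$ has no atoms, then $P_n$ almost surely has no double root. In general the origin is a double root with probability $\PP(\xi=0)^2$, and each of $\pm1$ can be a double root with probability of order $n^{-2}$. The difficulty is to control all the other points of the plane at once.

Peled, Sen and Zeitouni~\cite{PSZ} did this for certain distributions on $\{-1,0,1\}$. They asked whether their bound on the largest atom is needed, and whether the result extends to more general distributions. We consider both questions in the following form.

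\begin{problem}\label{prob:main}
For which $\xi$ is the probability that $P_n$ has a double root outside $\{-1,0,1\}$ equal to $o(n^{-2})$?
\end{problem}

This bound is known in two cases:
\begin{itemize}
\item $\xi\in\{-1,0,1\}$ and every atom has mass less than $1/\sqrt3$ \cite{PSZ}, and
\item $\xi$ is a bounded integer and every atom has mass at most $1/2$, by Feldheim and Sen~\cite{FS}.
\end{itemize}
Both proofs evaluate $P_n$ at an integer and show that the value is unlikely to have a large square divisor. This step needs integer coefficients and small atoms. There are also two partial results for wider classes:
\begin{itemize}
\item for bounded integer $\xi$, the irreducibility theorem of Breuillard and Varj\'u~\cite{BV} handles non-zero double roots that are not roots of unity, assuming the Riemann hypothesis for Dedekind zeta functions, and
\item for centred sub-Gaussian $\xi$ with no atom at $0$, the work of Michelen and Yakir~\cite{MY1} on root separation shows that the probability of a double root tends to $0$.
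\end{itemize}
As far as we know, Problem~\ref{prob:main} had no unconditional answer even for a sign that is positive with probability $0.9$. Our main result is that no hypothesis is required.

\begin{theorem}\label{thm:main}
For every non-constant $\xi$, the probability that $P_n$ has a double root outside $\{-1,0,1\}$ is $O(n^{-4})$.
\end{theorem}

This lets us find the probability of a non-zero double root. Call $\xi$ \emph{lattice} if it takes values in $a+h\Z$ for some $a,h\in\C$. Multiplying $\xi$ by a non-zero constant does not move the roots, so a lattice variable may be \emph{normalised} to take values in $a+\Z$, with the differences of its atoms generating $\Z$. For $s=\pm1$, put $\chi_s(n)=1$ if both $a\sum_{j=0}^ns^j$ and $a\sum_{j=0}^njs^j$ are integers, and put $\chi_s(n)=0$ otherwise.

\begin{restatable}{theorem}{asymp}\label{thm:asymp}
If $\xi$ is a normalised lattice variable with finite variance $\sigma^2$, then the probability that $P_n$ has a non-zero double root is
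\[\frac{\sqrt3}{\pi\sigma^2n^2}\Bigl(\chi_{-1}(n)+\mathbf 1_{\{\E\xi=0\}}\,\chi_1(n)+o(1)\Bigr).\]
If $\xi$ is not lattice, or has infinite variance, then this probability is $o(n^{-2})$.
\end{restatable}

For uniform signs and $4\mid n+1$ this recovers the value $8\sqrt3/(\pi n^2)$ from~\cite{PSZ}.

The method also works in several variables. A \emph{singular point} of a polynomial is a point at which it vanishes together with all its first partial derivatives. The \emph{coordinate points} of projective space are those with only one non-zero coordinate.

\begin{restatable}{theorem}{smooth}\label{thm:smooth}
Fix $d\ge1$, and let $F$ be a form of degree $n$ in $x_0,\dots,x_d$ whose coefficients are independent copies of $\xi$. The probability that $F$ has a singular point in complex projective space other than the coordinate points is $O(n^{-(d+3)/2})$.
\end{restatable}

If $\PP(\xi=0)=0$, then $F$ does not vanish at the coordinate points, and so the hypersurface $F=0$ is smooth with high probability. We have not seen this conclusion even for plane curves with uniform $\pm1$ coefficients. The closest results we know are Poonen's Bertini theorem over finite fields~\cite{Poonen}, and the theorem of Kozma and Zeitouni~\cite{KZ} that $d+1$ independent $\pm1$ polynomials in $d$ variables are unlikely to have a common root.

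Neither the exponent in Theorem~\ref{thm:main} nor the one in Theorem~\ref{thm:smooth} can be improved.

\begin{restatable}{proposition}{tight}\label{prop:tight}
Suppose that $\xi$ is integer-valued and normalised, with finite variance. Then $\sqrt{-1}$ is a double root of $P_n$ with probability $\Theta(n^{-4})$, and $(1:-1:0:\dots:0)$ is a singular point of $F$ with probability $\Theta(n^{-(d+3)/2})$.
\end{restatable}

Our upper bounds rest on two statements. The first confines singular points to roots of unity of small order, even after an arbitrary deterministic polynomial is added. The second deals with those roots of unity. We write $\varphi$ for Euler's function.

\begin{restatable}{theorem}{away}\label{thm:away}
Fix $d\ge1$. There is $c>0$ such that the following holds for all large $n$ and every $F_0\in\C[z_1,\dots,z_d]$ of degree at most $n$. With probability at least $1-n^{-c\log\log n}$, at every singular point of $F_0+P_n(z_1)$ with $0<|z_1|\le1$ the coordinate $z_1$ is a root of unity of order at most $n^{1/4}$.
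\end{restatable}

\begin{restatable}{lemma}{unity}\label{lem:unity}
There is $C\geq 1$ such that for all large $n$, every root of unity $\zeta$ of order $q\le n^{1/4}$ and all $x,x'\in\C$,
\[\PP\bigl(P_n(\zeta)=x,\ P_n'(\zeta)=x'\bigr)\le (Cq^2/n^2)^{\varphi(q)}.\]
Moreover, the probability that $1$ and $-1$ are both double roots is $O(n^{-4})$.
\end{restatable}

We do not expect the rate in Theorem~\ref{thm:away} to be optimal. We only use that it beats every power of $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:away} and Lemma~\ref{lem:unity}]
For fixed positive integers $K$ and $e$ we have
\begin{equation}\label{eq:sumq}
\sum_{q\le n^{1/4},\ \varphi(q)\ge e}q^K(Cq^2/n^2)^{\varphi(q)}=O(n^{-2e}).
\end{equation}
Indeed, $Cq^2/n^2\le1/n$ for large $n$, so the terms with $\varphi(q)>2e+K$ contribute at most $n^{-2e}$ in total. There are boundedly many other terms, and each is $O(n^{-2e})$.

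Apply Theorem~\ref{thm:away} with $d=1$ and $F_0=0$, both to $P_n$ and to $z^nP_n(1/z)$, which has the same distribution. Outside an event of probability $2n^{-c\log\log n}$, every non-zero double root is a root of unity of order $q\le n^{1/4}$. Those other than $\pm1$ have $\varphi(q)\ge2$. Now use Lemma~\ref{lem:unity} and~\eqref{eq:sumq} with $K=1$ and $e=2$.
\end{proof}

The idea behind Theorem~\ref{thm:away} comes from the work of Bhattacharya, Crane and Johnston~\cite{BCJ} on the transience of Rademacher random walks. They group the steps into blocks at well-separated scales, apply the Erd\H{o}s--Littlewood--Offord inequality to each block, and show that the resulting bounds multiply. Two things prevent a direct application here. Near the unit circle all the monomials $z^j$ have the same size, so the scales have to be created by cancellation. More seriously, the position of a double root is itself random. We therefore run the argument on the critical values, following each critical point as the blocks are added. Comparing a double zero with a nearby critical point of a truncation is an idea of Michelen and Yakir~\cite{MY1,MY2}, who used it for random power series inside the unit disc.

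In \S\ref{sec:ineq} we recall the inequalities that we need and adapt the multi-scale bound to polynomials. Lemma~\ref{lem:unity} is proved in \S\ref{sec:unity}. The main step is in \S\ref{sec:critical}, where we pass from fixed points to critical points. We then prove Theorem~\ref{thm:away} in \S\ref{sec:away} and Theorem~\ref{thm:smooth} in \S\ref{sec:smooth}. Theorem~\ref{thm:asymp} and Proposition~\ref{prop:tight} are proved in \S\ref{sec:asymp}.

\section{Anti-concentration at separated scales}\label{sec:ineq}

We write $\epsilon_0,\epsilon_1,\dots$ for independent uniform signs. The concentration function of a real random variable $A$ is $Q_r(A)=\sup_x\PP(x<A\le x+r)$, so $Q_1(A)$ is the mass of the largest atom when $A$ is integer-valued. We need the following case of the Erd\H{o}s--Littlewood--Offord inequality. For complex numbers it follows from the real case by projecting to a generic line.

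\begin{lemma}[Erd\H{o}s~\cite{Erdos}]\label{lem:ELO}
If $a_1,\dots,a_N$ are non-zero complex numbers and $x\in\C$, then
$\PP(\sum_i\epsilon_ia_i=x)\le\binom{N}{\lfloor N/2\rfloor}2^{-N}\le N^{-1/2}$.
\end{lemma}

In~\cite{BCJ}, bounds at two scales $0<r<s$ are combined through the inequality
\[Q_r(A+B)\le\PP(|A|\ge s)+3Q_r(A)Q_s(B)\]
for independent $A$ and $B$, which is then iterated. We use the same mechanism in a setting where each block is close to an integer multiple of a monomial.

Let $n\ge2$, $m\ge1$ and $0<\kappa\le1$. A random polynomial $S=B_1+\dots+B_m$ in one variable $w$ is an \emph{$(n,m,\kappa)$-separated sum} if there are integers $1\le N\le n$ and $1\le\nu_1<\dots<\nu_m\le n$, complex numbers $u_k$ and integer-valued random variables $X_k$ with the following properties.
\begin{enumerate}
\item[(a)] The pairs $(B_k,X_k)$ are independent, each takes finitely many values, and $\deg B_k\le n$.
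\item[(b)] $|X_k|\le N$ and $Q_1(X_k)\le\kappa$.
\item[(c)] $2^{-n}\le|u_k|\le1$ and $|u_{k+1}|\le|u_k|/(100N)$.
\item[(d)] $|B_k(w)-X_ku_kw^{\nu_k}|\le t_k(w)/100$ for $|w|\le1$, where $t_k(w)=|u_kw^{\nu_k}|$.
\end{enumerate}
Write $S_k=B_1+\dots+B_k$, with $S_0=0$. On the closed unit disc we have $t_{k+1}\le t_k/(100N)$. Summing a geometric series gives $|S_k|\le2n$ there, and
\begin{equation}\label{eq:tail}
|S_l(w)-S_k(w)|\le2Nt_{k+1}(w)\le t_k(w)/50\qquad(1\le k<l\le m).
\end{equation}
We denote the coefficient of $w^\nu$ in a polynomial $f$ by $[w^\nu]f$.

\begin{lemma}[Multiplying the bounds]\label{lem:multiply}
Let $S$ be an $(n,m,\kappa)$-separated sum and let $1\le k\le l\le m$.
\begin{enumerate}
\item[(i)] If $0<|w|\le1$ and $y\in\C$, then $\PP\bigl(|S_k(w)-y|\le t_k(w)/4\bigr)\le\kappa^k$.
\item[(ii)] If $c_1,\dots,c_k\in\C$, then $\PP\bigl(|[w^{\nu_j}]S_l-c_j|\le|u_j|/4\text{ for all }j\le k\bigr)\le\kappa^k$.
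\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:tail}, the event in (i) implies that $|S_j(w)-y|\le t_j(w)/4$ for every $j\le k$. By (d), the integer $X_j$ is then at distance less than $1/2$ from $(y-S_{j-1}(w))/(u_jw^{\nu_j})$. Given the earlier blocks, this has probability at most $\kappa$. Multiplying over $j$ proves (i).

Letting $w\to0$ in (d) shows that $w^{\nu_j}$ divides $B_j$, and that $[w^{\nu_j}]B_j$ is within $|u_j|/100$ of $X_ju_j$. In particular $[w^{\nu_j}]S_l=[w^{\nu_j}]S_j$ for $j\le l$. The event in (ii) therefore puts $X_j$ at distance less than $1/2$ from $(c_j-[w^{\nu_j}]S_{j-1})/u_j$ for each $j\le k$, and we finish as before.
\end{proof}

\section{Anti-concentration at roots of unity}\label{sec:unity}

We first dispose of distributions with a continuous part.

\begin{lemma}\label{lem:continuous}
Suppose that the distribution of $\xi$ is not purely atomic. There is $c>0$ such that, for every polynomial $F_0$, the probability that $F_0+P_n(z_1)$ has a singular point with $z_1\ne0$ is at most $e^{-cn}$.
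\end{lemma}

\begin{proof}
With probability at least $1-e^{-cn}$, some $\xi_j$ takes a value that is not an atom of $\xi$. Fix $j$, condition on the other coefficients, and write the polynomial as $G+\xi_jz_1^j$. A singular point with $z_1\ne0$ makes $-\xi_j$ a critical value of $G/z_1^j$. There are finitely many critical values, since this function is constant on each irreducible component of its critical set. With probability one, $\xi_j$ is an atom or $-\xi_j$ avoids them all.
\end{proof}

For such distributions Lemma~\ref{lem:continuous} implies Theorem~\ref{thm:away}. It also implies Lemma~\ref{lem:unity}, on taking $F_0$ linear with $F_0(\zeta)=-x$ and $F_0'(\zeta)=-x'$. In proving these two results we may therefore assume that $\xi$ has two atoms. After rescaling, they are $a\pm1$ and each has mass at least some $\delta>0$. We can then write
\begin{equation}\label{eq:split}
\xi_j=\xi_j^*+\mathbf 1_{\{j\in J\}}\epsilon_j,
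\end{equation}
where the pairs $(\xi_j^*,\mathbf 1_{\{j\in J\}})$ are i.i.d.\ and independent of the signs, $\PP(j\in J)=2\delta$, and $\xi^*_j=a$ for $j\in J$.

The rest of this section is Fourier analysis of the kind used in~\cite{KLP,PSZ}. Let $\|x\|$ be the distance from $x$ to the nearest integer.

\begin{lemma}\label{lem:phase}
There is an absolute $c>0$ such that for $L\ge5$ and $\theta_0,\theta_1\in[-\frac12,\frac12]$,
\[\sum_{j=0}^{L-1}\|\theta_0+j\theta_1\|^2\ge c\min\{L,\ L\theta_0^2+L^3\theta_1^2\}.\]
\end{lemma}

\begin{proof}
Let $y_j\in[-\frac12,\frac12]$ be congruent to $\theta_0+j\theta_1$ modulo $1$. Put $Y=\sum_{j<L}y_j^2$ and $E=\lfloor(L-1)/4\rfloor$. We have $|y_j|\le2|y_{j\pm e}|+|y_{j\pm2e}|$, and for each $j$ one choice of sign keeps the indices in range for all $1\le e\le E$. Averaging over $e$ gives $|y_j|\le3\sqrt{Y/E}$.

If $Y\ge E/144$ we are done. Otherwise $|y_j|<1/4$ for all $j$. The second differences of $(y_j)$ are integers, so they vanish, and $y_j=\theta_0+j\theta_1$. Hence $Y=\sum_{j<L}(\theta_0+j\theta_1)^2\ge c(L\theta_0^2+L^3\theta_1^2)$.
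\end{proof}

\unity*

\begin{proof}
Let $L=\lfloor n/q\rfloor$. For $0\le r<q$ put
\[I_r=\{r+qi:0\le i<L\},\qquad V_r=\sum_{j\in I_r\cap J}\epsilon_j(1,j),\]
and let $\rho_r=\sup_v\PP(V_r=v\mid J)$. Given $J$, the vector $V_r$ determines $\sum\frac{1+\epsilon_{r+qi}}2(1,i)$, where the sum is over $0\le i<L$ with $r+qi\in J$. Fourier inversion gives
\[\rho_r\le\int_{[-\frac12,\frac12]^2}\ \prod_{i<L,\ r+qi\in J}|\cos\pi(\theta_0+i\theta_1)|\,d\theta.\]
Since $|\cos\pi x|\le1-4\|x\|^2$, averaging over $J$ and using Lemma~\ref{lem:phase} yields
\[\E\rho_r\le\int_{[-\frac12,\frac12]^2}\exp\Bigl(-8\delta\sum_{i<L}\|\theta_0+i\theta_1\|^2\Bigr)\,d\theta=O(L^{-2}).\]

Now condition on $J$, on all the $\xi_j^*$, and on the signs outside $\bigcup_{r<\varphi(q)}I_r$. The values $P_n(\zeta)$ and $P_n'(\zeta)$ determine $\sum_{r<\varphi(q)}\zeta^rV_r$. These powers of $\zeta$ are linearly independent over $\mathbb Q$, so each $V_r$ with $r<\varphi(q)$ is determined. The conditional probability is thus at most $\prod_{r<\varphi(q)}\rho_r$. The $\rho_r$ are independent, and taking expectations proves the first statement.

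For the second, take $q=2$ and condition on $J$, the $\xi_j^*$ and the signs outside $I_0\cup I_1$. Double roots at both $1$ and $-1$ determine $V_0+V_1$ and $V_0-V_1$, so they have probability at most $\E\rho_0\rho_1=O(n^{-4})$.
\end{proof}

\section{Anti-concentration of critical values}\label{sec:critical}

Lemma~\ref{lem:multiply} says that the graph of a separated sum is unlikely to pass through a given point. In this section we show that it is also unlikely to be tangent to a given algebraic curve. For Theorem~\ref{thm:main} only the curves $\Delta(w,y)=y+F_0(w)$ are needed, and the reader may wish to keep that case in mind.

\begin{theorem}\label{thm:curve}
There is an absolute constant $C$ with the following property. Let $S$ be an $(n,m,\kappa)$-separated sum and let $D\ge n$. Let $\Delta\in\C[w,y]$ be irreducible of degree at most $D$, with $\Delta_y\not\equiv0$. Then the probability that $\Delta(w,S(w))$ has a double root with $0<|w|\le1-1/n$ is at most $D^C\kappa^{m/2-2}$.
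\end{theorem}

Here is the plan. We add the blocks one at a time and follow the critical points of $S_k(w)-y$ on the curve. When $B_{k+1}$ is switched on gradually, a critical value changes by the average of $B_{k+1}$ along the path of its critical point. If that point hardly moves, the change is essentially $X_{k+1}$ times a number that is already known. A critical value that ends at zero must then pass one test at each scale, exactly as in Lemma~\ref{lem:multiply}. Such a critical point can only move far if the function is very small along a long path. We use the first half of the blocks to exclude this and the second half for the tests.

We need two standard facts. By Schottky's theorem and the Schwarz lemma, there is an absolute $c_0\in(0,1)$ such that a holomorphic function $g$ on the unit disc which omits $0$ and $1$ and has $|g(0)|\le1/2$ satisfies $|g(x)|\le1$ for $|x|\le c_0$. Also, a subset of $\mathbb R^3$ defined by prescribing the signs (positive, negative or zero) of $s$ polynomials of degree at most $e$ has $O((se)^3)$ connected components~\cite{PR}.

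\begin{proof}[Proof of Theorem~\ref{thm:curve}]
All implied constants in this proof are absolute. We may assume that $m\ge4$. Put $h=\lfloor m/2\rfloor$ and $r=1/(200n^2)$. For $b\ne0$ let $U_b$ be the closed disc of radius $r|b|$ about $b$. Then
\begin{equation}\label{eq:slow}
|w^\nu-b^\nu|\le|b|^\nu/(100n)\qquad(w\in U_b,\ 0\le\nu\le n).
\end{equation}

Let $\cC$ be the compact Riemann surface of the curve $\Delta=0$. Its genus is at most $D^2/2$. The coordinates $w$ and $y$ are meromorphic functions on $\cC$ of degree at most $D$, and $w$ is not constant. Let $\cC^\circ$ be the set where both are finite. For $k\ge1$ define
\[G_k=S_k(w)-y,\]
a meromorphic function on $\cC$ of degree at most $(n+1)D\le3D^2/2$.

We set aside two events, both determined by the first $h$ blocks. The event $\mathcal E_1$ is that $y=p(w)$ on $\cC$ for a polynomial $p$, and $[w^{\nu_j}]S_h=[w^{\nu_j}]p$ for all $j\le h$. There is at most one such $p$, so $\PP(\mathcal E_1)\le\kappa^h$ by Lemma~\ref{lem:multiply}(ii). Outside $\mathcal E_1$, the function $G_k+sB_{k+1}(w)$ is non-constant for all $h\le k<m$ and $s\in[0,1]$.

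The event $\mathcal E_2$ is that for some $b$ with $0<|b|\le1-1/(2n)$ there is a path in $\cC^\circ$ along which $|G_h|\le t_h(b)/10$, and along which $w$ runs within $U_b$ from $b$ to the boundary of $U_b$.

\begin{claim}\label{cl:flat}
$\PP(\mathcal E_2\setminus\mathcal E_1)\le D^{O(1)}\kappa^{h-1}$.
\end{claim}

\begin{proof}
Define
\[\eta=\frac{c_0}{3200D^4},\qquad H=(n/\eta)^{n+1},\qquad\theta=\frac{2^{-n}}{28H},\]
and fix $\lceil4\pi/\eta\rceil$ equally spaced rays from the origin. Note that $\log(1/\theta)=O(D^2)$.

Suppose that $\mathcal E_2\setminus\mathcal E_1$ occurs, and put $\lambda=t_h(b)/5$. Mark the roots of the resultant of $\Delta$ and $\Delta_y$ with respect to $y$. Also mark the finite values of $w$ at the points where $G_h\in\{0,\lambda\}$. At most $4D^2$ values are marked. The projection of the path meets every circle about $b$ of radius at most $r|b|$, so it contains a point $w_1$ at distance at least $r|b|/(8D^2)$ from all marked values.

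Over the open disc of this radius about $w_1$, the sheet of the curve through the corresponding point of the path is the graph of a holomorphic function $f$, and $\Delta_y\neq0$ on it. The function $(S_h-f)/\lambda$ omits $0$ and $1$, and has modulus at most $1/2$ at $w_1$. By the choice of $c_0$,
\begin{equation}\label{eq:disc}
|S_h(w)-f(w)|\le t_h(b)/5\le t_h(w)/4\qquad\text{for }|w-w_1|\le2\eta|b|.
\end{equation}
The second inequality holds because $|w-b|\le2r|b|$ here, which also gives $0<|w|\le1$. Choose $w_2$ on one of the rays with $|w_2|=|w_1|$ and $|w_2-w_1|\le\eta|b|$.

\emph{Case 1: $|b|\ge\theta$.} Call a point on one of the rays a test point if its modulus is at least $\theta/4$ and equals $(1-\eta/2)^i$ for an integer $i\ge0$. There are $D^{O(1)}$ test points, and one of them lies within $\eta|b|$ of $w_2$. Above each test point the curve has at most $D$ points. By~\eqref{eq:disc} and Lemma~\ref{lem:multiply}(i), this case has probability at most $D^{O(1)}\kappa^h$.

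\emph{Case 2: $|b|<\theta$.} Write $\nu=\nu_h$. For $j\le\nu$, Cauchy's estimates give $|S_h^{(j)}(w)|<H$ for $|w|\le1/2$ and, using~\eqref{eq:disc},
\[|(S_h-f)^{(j)}(w_2)|\le j!\,|b|^\nu(\eta|b|)^{-j}\le H|b|^{\nu-j}.\]
Hence
\begin{equation}\label{eq:jets}
|f^{(j)}(w_2)|<2H\quad(j\le\nu),\qquad|f^{(j)}(w_2)-S_h^{(j)}(0)|\le3H\theta\quad(j<\nu).
\end{equation}

For each ray, consider the points $(w,y)$ with $w$ on the ray, $0<|w|<2\theta$, $\Delta=0$ and $\Delta_y\ne0$, at which the local branch $f$ of the curve satisfies $|f^{(j)}(w)|<2H$ for $1\le j\le\nu$. This set is deterministic. Implicit differentiation gives $f^{(j)}=A_j/\Delta_y^{2j-1}$ for polynomials $A_j(w,y)$ of degree at most $2jD$. The set is therefore defined by the signs of $O(n)$ polynomials of degree $O(nD)$ in three real variables, and it has $D^{O(1)}$ components.

The projection to the ray is a local homeomorphism, so each component is a graph over an interval of length at most $2\theta$. Along it, each $f^{(j)}$ with $j<\nu$ varies by at most $4H\theta$. Choose one point on each component and record these derivatives there. By~\eqref{eq:jets}, the vector $(S_h^{(j)}(0))_{j<\nu}$ is within $7H\theta=2^{-n}/4$, in every entry, of one of the $D^{O(1)}$ recorded vectors. Since $|u_k|\ge2^{-n}$, Lemma~\ref{lem:multiply}(ii) bounds the probability of this by $D^{O(1)}\kappa^{h-1}$.
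\end{proof}

From now on we condition on values of the first $h$ pairs $(B_k,X_k)$ for which neither $\mathcal E_1$ nor $\mathcal E_2$ occurs. For $h\le k\le m$, call a zero $p\in\cC^\circ$ of the differential $dG_k$ \emph{live at time $k$} if
\[0<|w(p)|\le1-1/n+(m-k)r\qquad\text{and}\qquad|G_k(p)|\le t_k(w(p))/10.\]
Let $Z_k$ count the live zeros with multiplicity. The differential $dG_h$ has at most $3D^2$ poles with multiplicity, so the bound on the genus gives $Z_h\le4D^2$.

\begin{claim}\label{cl:step}
For $h\le k<m$, the conditional expectation of $Z_{k+1}$ given the first $k$ pairs is at most $\kappa Z_k$.
\end{claim}

\begin{proof}
Abbreviate $B_{k+1},X_{k+1},u_{k+1},\nu_{k+1}$ to $B,X,u,\nu$, and regard $B=B(w)$ as a function on $\cC$. For $s\in[0,1]$ let $\omega_s=dG_k+s\,dB$, which is not identically zero.

There are finitely many continuous paths $\beta:[0,1]\to\cC$, each smooth except at finitely many times, whose positions in $\cC^\circ$ at time $s$ list the zeros of $\omega_s$ in $\cC^\circ$ with multiplicity. If $dG_k$ and $dB$ are linearly dependent over $\C$, constant paths will do. Otherwise $\phi=-dG_k/dB$ is a non-constant meromorphic function, and $\omega_s=(s-\phi)\,dB$. The zeros of $\omega_s$ in $\cC^\circ$ then consist of the common zeros of $dG_k$ and $dB$, each with the smaller of its two multiplicities, together with the fibre $\phi^{-1}(s)$. We take constant paths for the former and the lifts of $[0,1]$ under $\phi$ for the latter.

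Take a path $\beta$ for which $\beta(1)$ is live at time $k+1$. Put $b=w(\beta(1))$ and $t=t_{k+1}(b)$. As $m\le n$, we have $|b|\le1-1/(2n)$. By (d) and~\eqref{eq:slow},
\begin{equation}\label{eq:const}
|B(w)-Xub^\nu|\le0.03\,t\qquad(w\in U_b).
\end{equation}
Run $s$ downwards from $1$ for as long as $\beta(s)$ stays in $\cC^\circ$ and $w(\beta(s))$ stays in the interior of $U_b$. Since $\beta(s)$ is a critical point of $G_k+sB$, apart from finitely many times we have
\[\frac{d}{ds}\Bigl(G_k(\beta(s))+sB(\beta(s))\Bigr)=B(\beta(s)).\]
Integrating gives
\[G_k(\beta(s))=G_{k+1}(\beta(1))-\int_s^1B(\beta(s'))\,ds'-sB(\beta(s)),\]
and so, by~\eqref{eq:const},
\begin{equation}\label{eq:track}
|G_k(\beta(s))+Xub^\nu|\le0.13\,t.
\end{equation}
In particular $|G_k(\beta(s))|\le2Nt\le t_k(b)/50$. Thus $y$ stays bounded, and the path cannot leave $\cC^\circ$. By~\eqref{eq:tail} and~\eqref{eq:slow} we also have $|G_h(\beta(s))|\le t_h(b)/10$. Since $\mathcal E_2$ does not occur, $w(\beta(s))$ cannot reach the boundary of $U_b$. Hence these estimates hold all the way to $s=0$.

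Let $p=\beta(0)$ and $b'=w(p)\in U_b$. Then $0<|b'|\le|b|+r$ and $|G_k(p)|\le t_k(b')/10$, so $p$ is live at time $k$. By~\eqref{eq:track} and~\eqref{eq:slow},
\begin{equation}\label{eq:test}
\Bigl|X+\frac{G_k(p)}{u\,w(p)^\nu}\Bigr|<\frac12.
\end{equation}
It follows that $Z_{k+1}$ is at most the number of zeros $p$, with multiplicity, that are live at time $k$ and satisfy~\eqref{eq:test}. The zeros that are live at time $k$ are determined by the first $k$ blocks. For each of them, at most one integer $X$ satisfies~\eqref{eq:test}, and this has probability at most $\kappa$.
\end{proof}

Claim~\ref{cl:step} gives $\PP(Z_m\ge1)\le4D^2\kappa^{m-h}$ under our conditioning.

Finally, let $b$ be a double root of $\Delta(w,S(w))$ with $0<|b|\le1-1/n$. If $\Delta_y(b,S(b))\ne0$, then the branch $f$ through $(b,S(b))$ has $f'(b)=S'(b)$. So $\mathcal E_1\cup\mathcal E_2$ occurs or $Z_m\ge1$. Otherwise $(b,S(b))$ is one of the at most $D^2$ common zeros of $\Delta$ and $\Delta_y$, which has probability at most $D^2\kappa^m$ by Lemma~\ref{lem:multiply}(i). With Claim~\ref{cl:flat}, the total probability is at most
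\[\kappa^h+D^{O(1)}\kappa^{h-1}+4D^2\kappa^{m-h}+D^2\kappa^m\le D^{O(1)}\kappa^{m/2-2}.\qedhere\]
\end{proof}

Further variables can be eliminated, because the random part does not involve them.

\begin{corollary}\label{cor:singular}
Let $S$ be an $(n,m,\kappa)$-separated sum, and let $F_0\in\C[w,z_2,\dots,z_d]$ have degree at most $n$. The probability that $F_0+S(w)$ has a singular point with $0<|w|\le1-1/n$ is at most $n^{(C+1)d}\kappa^{m/2-2}$.
\end{corollary}

\begin{proof}
Every singular point lies on the deterministic variety $\partial_{z_2}F_0=\dots=\partial_{z_d}F_0=0$, which is all of $\C$ when $d=1$. By B\'ezout's inequality, the degrees of its irreducible components sum to at most $n^{d-1}$. Let $V$ be a component. On its smooth locus we have $dF_0=\partial_wF_0\,dw$.

If $w$ is constant on $V$, then so is $F_0$. A singular point on $V$ then prescribes the value of $S$ at a fixed point, which has probability at most $\kappa^m$.

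Otherwise the map $(w,-F_0)$ has generic rank one on $V$. The closure of its image is an irreducible curve $\Delta=0$ with $\Delta_y\not\equiv0$. The preimage of a generic line is the intersection of $V$ with a hypersurface of degree at most $n$, so it has at most $n\deg V$ components. Hence $\deg\Delta\le n^d$. Differentiating $\Delta(w,-F_0)=0$ along $V$ gives
\[\Delta_w(w,-F_0)-\Delta_y(w,-F_0)\,\partial_wF_0=0\]
at the smooth points where $dw\ne0$, and therefore on all of $V$. At a singular point of $F_0+S$ we have $S=-F_0$ and $S'=-\partial_wF_0$, so $w$ is a double root of $\Delta(w,S(w))$. Apply Theorem~\ref{thm:curve} with $D=n^d$ and sum over $V$.
\end{proof}

\section{Singular points away from roots of unity}\label{sec:away}

It remains to find separated sums inside $P_n$. Well inside the unit disc, single monomials serve as blocks. Near the unit circle we use Prouhet's polynomials
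\[T_k(x)=(1-x)(1-x^2)(1-x^4)\cdots(1-x^{2^{k-1}}),\]
which have $2^k$ coefficients, all equal to $\pm1$, and vanish to order $k$ at $1$; see~\cite{Wright}. When $z_1^q$ is close to $1$, the values $T_k(z_1^q)$ lie at separated scales. Repeated differencing plays a related part, on the Fourier side, in the small ball estimates of Cook and Nguyen~\cite{CN}.

\away*

\begin{proof}
We use the decomposition~\eqref{eq:split} and take $n$ large.

\paragraph{The region $0<|z_1|\le1-n^{-1/2}$.}
Put $R=1-\frac12n^{-1/2}$ and $z_1=Rw$, so that $0<|w|\le1-1/n$ in this region. With probability $1-e^{-\Omega(n)}$ we have $|J\cap[1,n]|\ge\delta n$. We can then choose $\nu_1<\dots<\nu_m$ in $J\cap[1,n]$ with gaps at least $10\sqrt n$ and with $m\ge\delta\sqrt n/12$. Condition on everything except $\epsilon_{\nu_1},\dots,\epsilon_{\nu_m}$.

Since $R^{10\sqrt n}\le e^{-5}<1/100$, the blocks $B_k=\epsilon_{\nu_k}R^{\nu_k}w^{\nu_k}$ form an $(n,m,\frac12)$-separated sum with $N=1$. All the other terms can be absorbed into $F_0$. By Corollary~\ref{cor:singular}, a singular point in this region has probability $e^{-\Omega(\sqrt n)}$.

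\paragraph{The region $1-n^{-1/2}\le|z_1|\le1$.}Put
\[M=\lfloor n^{1/4}\rfloor,\qquad N=\lfloor M^{1/8}\rfloor,\qquad m=\lfloor\tfrac12\log_2\log n\rfloor.\]
By Dirichlet's approximation theorem, for each $z_1$ in this region there is a root of unity $\zeta$ of order $q\le M$ with
\[|z_1-\zeta|\le n^{-1/2}+\frac{2\pi}{qM}\le\frac{10}{qM}.\]
Fix one of the at most $M^2$ choices of $\zeta$, and substitute
\[z_1=\zeta\Bigl(1+\frac{20w}{qM}\Bigr),\qquad x=z_1^q=\Bigl(1+\frac{20w}{qM}\Bigr)^q.\]
It is enough to exclude singular points with $0<|w|\le1/2$.

A \emph{window of level $k$} is a set of indices $\{q(a+e):0\le e<2^k\}$, where $a\ge0$ is an integer. For each $1\le k\le m$, choose $\lfloor M^{1/4}\rfloor$ windows of level $k$. As $2^m\le\sqrt{\log n}$, we can arrange that all the windows are disjoint and lie in $[0,qM^{1/2}]\subseteq[0,n]$. Call a window \emph{good} if it is contained in $J$ and
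\[\sum_{e<2^k}\epsilon_{q(a+e)}x^e=\pm T_k(x).\]
The windows are good independently, each with probability $2\delta^{2^k}=n^{-o(1)}$. By a Chernoff bound, with probability at least $1-e^{-M^{1/8}}$ every level has at least $N$ good windows.

Condition on $J$, on the $\xi^*_j$ and on which windows are good. Select the first $N$ good windows of each level, and condition on all signs outside the selected windows. The overall signs $\epsilon_{k,i}$ of the selected windows remain independent and uniform. The part of $P_n$ that is still random is $B_1+\dots+B_m$, where
\[B_k=T_k(x)\sum_{i=1}^N\epsilon_{k,i}x^{a_{k,i}},\qquad0\le a_{k,i}\le M^{1/2}.\]

For $|w|\le1$ and integers $0\le a\le M^{1/2}$, the binomial theorem gives
\[x^a-1=\frac{20aw}{M}\bigl(1+O(M^{-1/2})\bigr).\]
Therefore
\[x^aT_k(x)=u_kw^k\bigl(1+O(mM^{-1/2})\bigr),\qquad u_k=(-20/M)^k\,2^{k(k-1)/2}.\]
Set $\nu_k=k$ and $X_k=\sum_i\epsilon_{k,i}$. Property (a) is clear. Property (b) holds with $\kappa=N^{-1/2}$ by Lemma~\ref{lem:ELO}. Property (c) holds because $M^{-m}\le|u_k|\le1$ and $|u_{k+1}/u_k|=20\cdot2^k/M$. Property (d) holds because $NmM^{-1/2}\to0$.

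So we have an $(n,m,N^{-1/2})$-separated sum. By Corollary~\ref{cor:singular} and a union bound over $\zeta$, the failure probability in this region is at most
\[M^2\bigl(e^{-M^{1/8}}+n^{(C+1)d}N^{1-m/4}\bigr).\]
Since $N=n^{1/32+o(1)}$ and $m=\Theta(\log\log n)$, this completes the proof.
\end{proof}

\section{Smoothness of random hypersurfaces}\label{sec:smooth}

\smooth*

\begin{proof}
For distinct $i$ and $j$, set $x_i=1$ and condition on all coefficients except those of the monomials $x_i^{n-a}x_j^a$. Then $F$ has the form $F_0+P_n(x_j)$. If the distribution of $\xi$ is not purely atomic, Lemma~\ref{lem:continuous} finishes the proof, so assume that it is.

Apply Theorem~\ref{thm:away} to every ordered pair $(i,j)$. Outside an event of probability $O(n^{-c\log\log n})$, the ratio of any two non-zero coordinates of a singular point is a root of unity of order at most $n^{1/4}$.

Fix a point $x$ with this property that is not a coordinate point. Scale it so that its first non-zero coordinate is $1$, and let $q$ be the largest order among its other non-zero coordinates. There are $O(q^{2d})$ points with a given $q$. After relabelling, $x_0=1$ and $x_1=\zeta$ has order $q$.

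Let $\mathcal M_1$ be the set of monomials involving only $x_0$ and $x_1$. For $2\le i\le d$, let $\mathcal M_i$ consist of the monomials $x_0^{n-1-a}x_1^ax_i$. Condition on the coefficients of all monomials outside these sets. For $i\ge2$, the value $\partial_{x_i}F(x)$ now depends only on the coefficients of $\mathcal M_i$, and it is distributed as a constant plus $P_{n-1}(\zeta)$. By~\eqref{eq:split} and Lemma~\ref{lem:ELO}, it vanishes with probability $O(n^{-1/2})$, independently for different $i$.

Given these coefficients as well, Lemma~\ref{lem:unity} applied to $\mathcal M_1$ shows that $F(x)=\partial_{x_1}F(x)=0$ has probability at most $(Cq^2/n^2)^{\varphi(q)}$. Summing over $x$ with~\eqref{eq:sumq} gives $O(n^{-(d-1)/2}\cdot n^{-2})$, as required.
\end{proof}

\section{Double roots at \texorpdfstring{$1$ and $-1$}{1 and -1}}\label{sec:asymp}

For $s=\pm1$, let $p_s(n)$ be the probability that $s$ is a double root of $P_n$, that is, that $\sum_js^j\xi_j(1,j)=0$. We estimate it by a local limit calculation, as was done in~\cite{PSZ} for distributions on $\{-1,0,1\}$.

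\asymp*

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:unity}, the probability in question is $p_1(n)+p_{-1}(n)+O(n^{-4})$.

\paragraph{Lattice variables with finite variance.}
Put
\[V=\sum_{j=0}^ns^j(\xi_j-a)(1,j)\in\Z^2,\qquad v=-a\sum_{j=0}^ns^j(1,j).\]
Then $p_s(n)=\PP(V=v)$, which is zero if $\chi_s(n)=0$. Otherwise, with $\psi(x)=\E e^{2\pi ix(\xi-a)}$,
\[p_s(n)=\int_{[-\frac12,\frac12]^2}e^{-2\pi i\theta\cdot v}\prod_{j=0}^n\psi\bigl(s^j(\theta_0+j\theta_1)\bigr)\,d\theta.\]
Since $\xi$ is normalised, $|\psi(x)|\le e^{-c\|x\|^2}$ for some $c>0$. Substitute $\theta=\Lambda x$, where $\Lambda=\operatorname{diag}(n^{-1/2},n^{-3/2})$. By Lemma~\ref{lem:phase}, the integrand has modulus at most $e^{-c'|x|^2}+e^{-c'n}$, on a domain of area $n^2$. For fixed $x$, a second-order expansion of $\psi$ gives
\[\E e^{2\pi ix\cdot\Lambda(V-\E V)}\to\exp\Bigl(-2\pi^2\sigma^2\int_0^1(x_0+tx_1)^2\,dt\Bigr).\]
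Dominated convergence now yields
\begin{equation}\label{eq:llt}
n^2p_s(n)=g\bigl(\Lambda(v-\E V)\bigr)+o(1),
\end{equation}
where $g$ is the centred Gaussian density with covariance $\sigma^2\left(\begin{smallmatrix}1&1/2\\1/2&1/3\end{smallmatrix}\right)$. In particular $g(0)=\sqrt3/(\pi\sigma^2)$.

We have $v-\E V=-\E\xi\sum_js^j(1,j)$. If $s=-1$ or $\E\xi=0$, the argument of $g$ in~\eqref{eq:llt} tends to $0$. In the remaining case it tends to infinity. This proves the first statement.

\paragraph{All other variables.}
By Lemma~\ref{lem:continuous} we may assume that $\xi$ is purely atomic. Let $A$ be a finite set of at least two atoms, let $\Gamma$ be the group generated by $A-A$, and let $\lambda:\Gamma\to\Z$ be a surjective homomorphism. Put
\[W=\frac12\sum_{x,y\in A}\PP(\xi=x)\PP(\xi=y)\,\lambda(x-y)^2.\]
We can make $W$ arbitrarily large. Suppose first that there are atoms $a,b,b'$ with $b-a$ and $b'-a$ linearly independent over $\mathbb Q$. Then take $A=\{a,b,b'\}$, with $\lambda(b-a)=1$ and $\lambda(b'-a)$ large. If there are no such atoms, then each $\Gamma$ is a cyclic group $h_A\Z$, and we take $\lambda(x)=x/h_A$. As $A$ increases to the set of all atoms, either $|h_A|\to0$, or $\xi$ is lattice and hence has infinite variance. In both cases $W\to\infty$.

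Fix $A$, $\lambda$ and $a\in A$. Let $p=\PP(\xi\in A)$ and $\psi(x)=\E(e^{2\pi ix\lambda(\xi-a)}\mid\xi\in A)$. Condition on the set of $j$ with $\xi_j\in A$ and on the values of the other coefficients. A double root at $s$ prescribes the sum of $s^j\lambda(\xi_j-a)(1,j)$ over this set. Fourier inversion followed by averaging gives
\[p_s(n)\le\int_{[-\frac12,\frac12]^2}\prod_{j=0}^n\bigl(1-p+p|\psi(\theta_0+j\theta_1)|\bigr)\,d\theta.\]
The function $1-p+p|\psi(x)|$ is at most $e^{-c\|x\|^2}$, and it equals $1-2\pi^2(W/p)x^2+o(x^2)$ near $0$. The same dominated convergence argument gives $\limsup_n n^2p_s(n)\le\sqrt3\,p/(\pi W)$. Letting $W\to\infty$ completes the proof.
\end{proof}

\tight*

\begin{proof}
Here $a=0$, so~\eqref{eq:llt} gives $p_{-1}(n)=\Theta(n^{-2})$. Write $P_n(z)=A(z^2)+zB(z^2)$, where $A$ and $B$ are independent Kac polynomials with $n/2+O(1)$ coefficients each. As the coefficients are real, $\sqrt{-1}$ is a double root of $P_n$ exactly when $-1$ is a double root of both $A$ and $B$. This has probability $\Theta(n^{-4})$.

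The point $(1:-1:0:\dots:0)$ is singular exactly when $-1$ is a double root of $F(1,z,0,\dots,0)$ and $\partial_{x_i}F$ vanishes at the point for $2\le i\le d$. These events involve the disjoint sets $\mathcal M_1,\dots,\mathcal M_d$ of \S\ref{sec:smooth}, so they are independent. The first has probability $p_{-1}(n)$. Each of the others asks for an alternating sum of $n$ copies of $\xi$ to vanish, which has probability $\Theta(n^{-1/2})$ by the one-dimensional version of~\eqref{eq:llt}.
\end{proof}

\end{document}
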